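\documentclass[a4paper,10pt,oneside]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lval}{\mathcal{L}_{val}}
\newcommand{\Lexp}{\mathcal{L}_{exp}}
\newcommand{\Kp}{\mathcal{K}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rv}{rv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
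\newtheorem{claim}{Claim}
\newtheorem*{conj}{Conjecture}
\newenvironment{Remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark.}]}{\end{trivlist}}
\newenvironment{notation}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Notations.}]}{\end{trivlist}}
\newenvironment{MainTheorem}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Main theorem.}]}{\end{trivlist}}

\title{$p$-adic exponential fields, elimination of the exponential and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $E_p(x)=\exp(px)$, with $E_2(x)=\exp(4x)$. Assuming the $p$-adic Schanuel conjecture, we give an algorithm which turns a sentence about valued fields with $E_p$ into a sentence about pure valued fields. The two sentences are equivalent in every complete valued field of mixed characteristic, for all $p$ at once, and the number of quantifier alternations does not increase. So such a field, whatever its ramification and its residue field, is decidable with the exponential if and only if it is decidable without it. We also prove, unconditionally, that $\Cp$ with the logarithm on its whole disc of convergence is undecidable.
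\end{abstract}

\section{Introduction}

The decision problem for exponentiation is tied to transcendence theory. A.~Macintyre and A.~Wilkie \cite{MW} derived the decidability of the real exponential field from Schanuel's conjecture, and A.~Berarducci and F.~Gallinaro \cite{BG} have recently obtained an axiomatization under the same hypothesis. In the $p$-adic setting, the natural function to consider is $E_p(x)=\exp(px)$ (or $\exp(4x)$ if $p=2$), which converges on the valuation ring. N.~Mariaule \cite{M1} proved that the theory of $(\Zp,+,\cdot,0,1,E_p)$ is decidable if the $p$-adic Schanuel conjecture holds. He notes that the proof extends to finite extensions of $\Qp$, and his thesis \cite{M3} also treats the valuation ring of $\Cp$. A proof of the $p$-adic conjecture was announced by OpenAI in December 2026 (see the introduction of \cite{Bl}). We have not checked that proof, so we keep the conjecture as a hypothesis. If the proof is correct, then Mariaule's results and those below are unconditional.

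These results concern one field at a time, and that field is locally compact or algebraically closed. They leave out the maximal unramified extension of $\Qp$, the fields of Witt vectors over infinite fields, and infinitely ramified fields such as $\Qp(\mu_{p^\infty})$. Here we treat all of them together. Let $\Kp$ be the class of valued fields which are algebraic over a complete rank one valued field of characteristic $0$ and residue characteristic $p$. Let $\Lval=(+,-,\cdot,0,1,t,\cO)$ and $\Lexp=\Lval\cup\{E\}$. In $K\in\Kp$, the constant $t$ is $p$, the predicate $\cO$ is the valuation ring, and $E$ is $E_p$ on $\cO$ and $0$ elsewhere. For fixed $p$ this structure defines $\exp$ on its whole disc of convergence $v(x)>1/(p-1)$. Indeed, $\exp(x)$ is the only $p$th root (fourth root if $p=2$) $y$ of $E_p(x)$ with $v(y-1)>1/(p-1)$.

\begin{MainTheorem}
Assume the $p$-adic Schanuel conjecture for all $p$. There is an algorithm which, given an $\Lexp$-sentence $\varphi$, returns an $\Lval$-sentence $\varphi^*$ such that
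$$K\vDash\varphi\leftrightarrow\varphi^*\qquad\text{for every prime $p$ and every }K\in\Kp.$$
If $\varphi$ is $\exists_n$ with $n\geq 1$, then so is $\varphi^*$. In particular, the $\Lexp$-theory of a field $K\in\Kp$, or of any class of such fields, is decidable if and only if its $\Lval$-theory is.
\end{MainTheorem}

For a single prime $p$ we only need the conjecture at $p$, and the case $K=\Qp$ is the theorem of \cite{M1}. For fixed $p$, the mere existence of an equivalent $\Lval$-sentence can be read off from the quantifier elimination theorems for fields with analytic structure \cite{vdD2,CLR,CL}. These theorems are not effective, and the point here is to compute $\varphi^*$.

We do not try to make quantifier elimination effective step by step, as is done for $\Zp$ in \cite{M2}. Instead we write down a recursive theory which proves $\varphi\leftrightarrow\varphi^*$ for some $\varphi^*$, and we search for the proof. In section \ref{system} we introduce the Weierstrass system $W$ generated by the exponential, and we show that its elements are effectively overconvergent. In section \ref{identities} we decide the identities of $W$; this is the only use of Schanuel's conjecture. In section \ref{extension} we prove an extension theorem for embeddings of valued fields on which $W$ acts. The main theorem follows in section \ref{elimination}. Finally, section \ref{logarithm} shows that the theorem fails if the exponential is replaced by the logarithm on its whole disc of convergence.

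Several ideas are borrowed. Generating a Weierstrass system and defining its elements existentially goes back to L.~van den Dries \cite{vdD1}, and to Macintyre and Mariaule in the $p$-adic case (see \cite{M2}). Lemma \ref{noeth} is a version of \cite[Lemma 1.4]{DD}. The certificates of section \ref{identities} adapt those of \cite{MW,M1} from points to identities, and Ax's theorem is used there as in \cite{Ki}. The comparison of analytic functions of one variable with rational functions is a standard tool in \cite{CLR,CL}. We do not rely on the results of \cite{M1,M2,M3}.

\begin{notation}
We write $\cO_K$ for the valuation ring of $K$, $\fM_K$ for its maximal ideal and $K^{alg}$ for an algebraic closure. On $K\in\Kp$ the valuation $v$ is normalized by $v(p)=1$. A formula is $\exists_n$ if it has at most $n$ alternating blocks of quantifiers, starting with an existential one (possibly empty), and $\forall_n$ is the dual class. A polynomial over a valuation ring is \emph{primitive} if one of its coefficients is a unit.
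\end{notation}

\section{A computable Weierstrass system}\label{system}

We work over one of the following rings $\Lambda$. Either $\Lambda=\Zp$, and then $t=p$ and $\Lambda_0=\Z_{(p)}$. Or $\Lambda=\Q[[t]]$, and then $\Lambda_0=\Q[t]$. The second ring will take care of the large primes. All our algorithms are uniform in $\Lambda$. Let $\kk=\Frac\Lambda_0$, and let $\Lambda\{X\}$ be the $t$-adic completion of $\Lambda[X]$, where $X=(X_1,\dots,X_m)$. Put $q=4$ if $\Lambda=\Z_2$ and $q=t$ otherwise, and let $E(X_1)=\exp(qX_1)\in\Lambda\{X_1\}$.

A series $g\in\Lambda\{X\}$ is \emph{regular of degree $d$} if $g\bmod t$ is a monic polynomial of degree $d$ in $X_m$. By Weierstrass division, each $f\in\Lambda\{X\}$ is then uniquely $Qg+R$, where $R$ is a polynomial of degree $<d$ in $X_m$.

\begin{definition}
$W=(W_m)_{m\geq0}$ is the smallest family of sets $W_m\subseteq\Lambda\{X_1,\dots,X_m\}$ such that:
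\begin{enumerate}[(W1)]
\item $\Lambda_0[X_1,\dots,X_m]\subseteq W_m$ and $E\in W_1$;
\item if $f\in W_n$ and $g_1,\dots,g_n\in W_m$, then $f(g_1,\dots,g_n)\in W_m$;
\item if $f\in W_m$ and $f\equiv0\bmod t$, then $f/t\in W_m$;
\item if $f,g\in W_m$ and $g$ is regular, then $Q\in W_m$ and the coefficients of $R$ are in $W_{m-1}$.
\end{enumerate}
A \emph{name} of $f\in W_m$ is a finite tree recording a construction of $f$ by these rules.
\end{definition}

Each $W_m$ is a countable ring. Division by a series of degree $0$ shows that the elements of $1+tW_m$ are units. Hence $W_0$ is a discrete valuation ring with uniformizer $t$. If $g\in W_m$ is regular of degree $d$ and we divide $X_m^d$ by $g$, then $Q\equiv1\bmod t$. So $g$ is a unit of $W_m$ times a monic polynomial of degree $d$ over $W_{m-1}$ (Weierstrass preparation).

From a name of $f$ we can compute $f\bmod t^k$ for every $k$; for (W4), use the recursion (\ref{rec}) below. In particular the side conditions in (W3) and (W4) can be checked, and the set of names is recursive. Write $f=\sum_jt^jf_j$, where the polynomials $f_j$ have coefficients in $\{0,\dots,p-1\}$ if $\Lambda=\Zp$, and in $\Q$ otherwise. We denote by $v_p(f_j)$ the least $p$-adic valuation of a coefficient of $f_j$.

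\begin{lemma}\label{bound}
From a name of $f$ one can compute an integer $N\geq1$, called its \emph{bound}, such that:
\begin{enumerate}[(a)]
\item $\deg f_j\leq N(j+1)$ for all $j$;
\item if $\Lambda=\Q[[t]]$, then $v_p(f_j)\geq-Nj/p$ for all $j$ and all primes $p>N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (a) says that $\deg(f\bmod t^k)\leq Nk$ for all $k\geq1$. So it can be checked on any expansion of $f$ in powers of $t$ with polynomial coefficients. Polynomials have an obvious bound. For $E$ we can take $N=2$, because $v_p(j!)\leq j/(p-1)$. We show that if $N$ is a bound for the inputs of a rule, then $2N^2$ is a bound for its output.

In (W2), a monomial of $f_i$ has degree at most $N(i+1)$. After substitution of the $g$'s, its coefficient of $t^j$ has degree at most $N(N(i+1)+j)\leq N^2(i+j+1)$. The estimate (b) is preserved by sums and products.

In (W3), we have $(f/t)_j=f_{j+1}$, and $2N$ is a bound. For (b) with $j=0$, note that $v_p(f_1)$ is an integer greater than $-1$.

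In (W4), $g_0$ is monic of degree $d$ in $X_m$. We have $Q=\sum t^kQ_k$ and $R=\sum t^kR_k$, where $Q_k,R_k$ are given by the Euclidean divisions
\begin{equation}\label{rec}
f_k-\sum_{j=1}^kg_jQ_{k-j}=Q_kg_0+R_k.
\end{equation}
Give weight $N$ to $X_m$ and weight $1$ to the other variables. No monomial of $g_0$ has greater weight than $X_m^d$, so division by $g_0$ does not increase weights. The polynomials $f_j$ and $g_j$ have weight at most $N^2(j+1)$. By induction, $Q_k$ and $R_k$ have weight at most $N^2(2k+1)$. In the situation of (b), $g_0$ is monic and $p$-integral, so the same induction gives $v_p(Q_k),v_p(R_k)\geq-Nk/p$.
\end{proof}

\begin{lemma}\label{noeth}
The rings $W_m$ are Noetherian. If $f=\sum_ja_j(X)Y^j\in W_{m+1}$, then $a_j\in W_m$ for all $j$, and there are $d\in\N$ and $g_j\in W_{m+1}$ such that
$$f=\sum_{j<d}a_j(X)\big(Y^j+tg_j(X,Y)\big).$$
\end{lemma}
\begin{proof}
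We know that $W_0$ is Noetherian. Let $m\geq1$. By (W3), a nonzero ideal of $W_m$ is of the form $t^kI$, where the ideal $I$ contains some $g\not\equiv0\bmod t$. After an automorphism $X_i\mapsto X_i+X_m^{e_i}$ ($i<m$) and multiplication by a unit, $g$ is regular. Then $W_m/(g)$ is finite over $W_{m-1}$, so $I$ is finitely generated by induction.

Repeated division by $Y$ shows that $a_j\in W_m$. Let $\mathfrak a$ be the ideal of $W_{m+1}$ generated by the $a_j$. By (W3), the tails $f-\sum_{j<d}a_jY^j$ tend to $0$ in the $t$-adic topology of $W_{m+1}$. As $t$ is in the Jacobson radical, $\mathfrak a$ is closed by Krull's theorem, so it contains $f$ and all the tails. By the Artin--Rees lemma, $\mathfrak a\cap t^kW_{m+1}\subseteq t\mathfrak a$ for some $k$. Now take $d$ so large that the tail is divisible by $t^k$ and that $a_0,\dots,a_{d-1}$ generate $\mathfrak a$.
\end{proof}

\section{Decidability of the identities}\label{identities}

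We want to decide whether a name denotes the zero series. In this section, $C$ is the algebraic closure of a complete rank one valued extension of $\Frac\Lambda$. We view $\cO_C$ as a structure for the language $(+,-,\cdot,0,1,t,E)$.

We first define the elements of $W$ existentially. To avoid a discussion of multiple roots, we evaluate them on algebras. Let $B$ be a commutative $\cO_C$-algebra, free of rank $d$, given by its structure constants and the coordinates of $1$. Each $f\in\Lambda\{X\}$ defines a map $B^m\to B$, since finitely many elements of $C$ always lie in a complete subfield.

\begin{lemma}\label{exdef}
Given $d$ and a name of $f$, one can compute an existential formula with the following property. For all $C$ and all $B$ of rank $d$, it expresses in $\cO_C$ the relation $y=f(x)$, in terms of the data defining $B$ and the coordinates of $x\in B^m$ and $y\in B$.
\end{lemma}
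\begin{proof}
We use induction on the name, for all $d$ at once. Polynomials and the rules (W2) and (W3) are clear.

For $E$, let $M$ be the matrix of multiplication by $x$, so that $E(x)=E(M)\cdot1$. We have $M'=E(M)$ if and only if there are matrices $S,J$ over $\cO_C$, with $\det S\neq0$ and $J$ in Jordan form, such that $MS=SJ$ and $M'S=SE(J)$. There are finitely many shapes for $J$. On a block $\lambda+\mathfrak n$ with $\mathfrak n$ nilpotent, $E$ takes the value $E(\lambda)\sum_{j<d}(q\mathfrak n)^j/j!$.

For (W4), let $f=Qg+R$ with $g$ regular of degree $e$, and let $x=(x',z)\in B^{m-1}\times B$. Write $g=uP$ by Weierstrass preparation, and let $P_{x'}\in B[Y]$ be the specialization of $P$. For a monic $\Pi\in B[Y]$, let $B_\Pi=B[Y]/(\Pi)$ and let $\eta$ be the class of $Y$. This is again a free $\cO_C$-algebra, and its structure constants are polynomials in the data.

If $\Pi$ has degree $e$ and $g(x',\eta)=0$ in $B_\Pi$, then $\Pi$ divides $P_{x'}$, because $u$ is a unit. So this condition characterizes $P_{x'}$, and it is existential by induction. Now take $\Pi=(Y-z)P_{x'}$. In $B_\Pi$ we have $h(x',\eta)P_{x'}(\eta)=h(x)P_{x'}(\eta)$ for every series $h$. Hence
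$$g(x',\eta)=u(x)P_{x'}(\eta),\qquad f(x',\eta)=Q(x)\,g(x',\eta)+R(x',\eta).$$
The first equality shows that $1,\eta,\dots,\eta^{e-1},g(x',\eta)$ is a basis of $B_\Pi$ over $B$. By the second, the coefficients of $R(x',Y)$ and $Q(x)$ are the coordinates of $f(x',\eta)$ in this basis. This is an existential definition.
\end{proof}

We need two transcendence statements. The first is the following hypothesis, denoted by $(\mathrm{SC}_p)$.

\begin{conj}[$p$-adic Schanuel conjecture]
If $y_1,\dots,y_s\in\Qp^{alg}$ have valuation greater than $1/(p-1)$ and are linearly independent over $\Q$, then $\trdeg_\Q\Q(y_1,\dots,y_s,e^{y_1},\dots,e^{y_s})\geq s$.
\end{conj}

\begin{theorem}[Ax {\cite[Theorem 3]{Ax2}}]\label{ax}
Let $\mathcal D$ be a set of derivations of a field of characteristic $0$, with common field of constants $k_0$. Let $y_1,\dots,y_n$ be $\Q$-linearly independent modulo $k_0$, and let $z_i\neq0$ satisfy $Dz_i=z_iDy_i$ for all $D\in\mathcal D$. Then $\trdeg_{k_0}k_0(y,z)\geq n+\operatorname{rank}(Dy_i)_{D,i}$.
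\end{theorem}

Let $\mathbb F$ be the completion of $\Frac(\Lambda[X])$ for the Gauss valuation, and let $C_X=\mathbb F^{alg}$. The derivations $\partial_j=\partial/\partial X_j$ extend to $C_X$ and are continuous on each finite extension of $\mathbb F$. So $\partial_jE(w)=qE(w)\partial_jw$ for $w\in\cO_{C_X}$.

Their common field of constants is $(\Frac\Lambda)^{alg}$. To see this, note that the substitution $X\mapsto X+T$ extends to a morphism $\cO_{\mathbb F}\to\cO_{\mathbb F}[[T]]$, which fixes every constant $y\in\cO_{\mathbb F}$. The residue of $y$ is then a rational function invariant under translation, so $y$ is congruent modulo $t$ to an element of $\Lambda_0$. Subtracting, dividing by $t$ and iterating, we get $y\in\Lambda$. Finally, the minimal polynomial over $\mathbb F$ of a constant of $C_X$ has constant coefficients.

\begin{lemma}\label{ineq}
If $\Lambda=\Zp$, assume $(\mathrm{SC}_p)$. Let $w_1,\dots,w_r\in\cO_{C_X}$ be linearly independent over $\Q$, and let $K_0=\kk(w,E(w))$. Let $\mathcal D$ be the $K_0$-vector space of $\kk$-derivations $D$ of $K_0$ with $DE(w_i)=qE(w_i)Dw_i$ for all $i$. Then $\trdeg_\kk K_0\geq r+\dim\mathcal D$.
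\end{lemma}
\begin{proof}
Let $k_0$ be the field of constants of $\mathcal D$. The group $k_0\cap\sum\Z w_i$ is a direct summand of $\sum\Z w_i$. After a change of $\Z$-basis, we may assume that it has basis $w_1,\dots,w_s$. Theorem \ref{ax}, applied to $qw_i$ and $E(w_i)$ for $i>s$, gives
$$\trdeg_{k_0}K_0\geq r-s+\dim\mathcal D.$$
Since $k_0$ contains $w_i$ and $E(w_i)$ for $i\leq s$, it remains to show that these elements generate a field of transcendence degree at least $s$ over $\kk$.

The $\kk$-derivations $K_0\to C_X$ which satisfy the equations defining $\mathcal D$ correspond to the solutions of a linear system over $K_0$. So each $\partial_j|_{K_0}$ is a $C_X$-linear combination of elements of $\mathcal D$, and therefore $k_0\subseteq(\Frac\Lambda)^{alg}$. If $\Lambda=\Zp$, we conclude by $(\mathrm{SC}_p)$. If $\Lambda=\Q[[t]]$ and $s\geq1$, we use the derivation $d/dt$ of $\Q((t))^{alg}$, whose field of constants is $\Q^{alg}$. The elements $tw_1,\dots,tw_s$ have positive valuation, so they are linearly independent modulo constants. By Theorem \ref{ax}, together with their exponentials they generate a field of transcendence degree at least $s+1$ over $\Q$, hence at least $s$ over $\Q(t)$.
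\end{proof}

\begin{prop}\label{zero}
If $\Lambda=\Zp$, assume $(\mathrm{SC}_p)$. There is an algorithm which decides, given a name of $f\in W_m$, whether $f=0$.
\end{prop}
\begin{proof}
For a polynomial $P$ over $\Lambda_0$ in an even number of variables, put $F_P(x)=P(x,E(x))$. By lemma \ref{exdef}, the condition $f(x_1,\dots,x_m)=0$ is equivalent, in every $\cO_C$, to a computable disjunction of formulas
\begin{equation}\label{disj}
\exists x_{m+1}\cdots\exists x_n\quad F_{P_1}(x)=\cdots=F_{P_s}(x)=0\neq F_{P_0}(x).
\end{equation}
Let $A$ be an $n\times r$ matrix of integers. Up to a monomial in $E(w)$, the function $F_{P_i}(Aw)$ is $F_{P_i^A}(w)$ for a computable polynomial $P_i^A\in\Lambda_0[Z_1,\dots,Z_r,Y_1,\dots,Y_r]$. A \emph{certificate} consists of:
\begin{itemize}
\item one of the formulas (\ref{disj}), a matrix $A$ and an integer $\nu\geq0$;
\item polynomials $G_1,\dots,G_c,H\in\Lambda_0[Z,Y]$ such that $HP_i^A\in(G_1,\dots,G_c)\kk[Z,Y]$ for $1\leq i\leq s$;
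\item a tuple $\tilde w$ of $r-c-m$ of the coordinates of $w$.
\end{itemize}
The map $\Phi(w)=(F_{G_1}(w),\dots,F_{G_c}(w),(Aw)_1,\dots,(Aw)_m,\tilde w)$ has $r$ components, and its Jacobian determinant is $F_\Delta$ for a computable $\Delta$. The certificate is \emph{valid} if
\begin{equation}\label{valid}
\exists w\in\cO_C^r\quad\Big(\bigwedge_iF_{G_i}(w)\in t^{2\nu+1}\cO_C\ \wedge\ t^\nu\in F_{\Delta HP_0^A}(w)\,\cO_C\Big).
\end{equation}
In (\ref{valid}) we can replace $E$ by a polynomial congruent to it modulo $t^{2\nu+1}$, and we obtain an $\Lval$-sentence. By A.~Robinson's quantifier elimination for algebraically closed valued fields \cite{Ro}, its truth is decidable and does not depend on $C$.

\begin{claim}
If there is a valid certificate, then $f=0$.
\end{claim}
\begin{proof}
Let $w$ satisfy (\ref{valid}), and let $x'\in\cO_C^m$ be congruent to $((Aw)_1,\dots,(Aw)_m)$ modulo $t^{2\nu+1}$. By Hensel's lemma for analytic systems, there is $w'\equiv w\bmod t^{\nu+1}$ with $\Phi(w')=(0,x',\tilde w)$. Then $F_H(w')$ and $F_{P_0^A}(w')$ are nonzero, and so $F_{P_i^A}(w')=0$ for $i\geq1$. Hence $x'$ satisfies (\ref{disj}). Thus $f$ vanishes on a ball, and $f=0$.
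\end{proof}

\begin{claim}
If $f=0$, then there is a valid certificate.
\end{claim}
\begin{proof}
We work in $C=C_X$. The point $(X_1,\dots,X_m)$ satisfies one of the formulas (\ref{disj}). Let $x=(X_1,\dots,X_m,x_{m+1},\dots,x_n)$ be a solution, let $w_1,\dots,w_r$ be a $\Z$-basis of $\sum\Z x_i$, and write $x=Aw$. With the notation of lemma \ref{ineq}, the prime ideal $I$ of $(w,E(w))$ in $\kk[Z,Y]$ has height $c=2r-\trdeg_\kk K_0$. The localization of $\kk[Z,Y]$ at $I$ is regular. So there are $G_1,\dots,G_c\in I$ and $H\notin I$, which we can take over $\Lambda_0$, with $HI\subseteq(G_1,\dots,G_c)$. Note that $P_i^A\in I$ for $i\geq1$.

Let $J$ be the Jacobian matrix of $F_{G_1},\dots,F_{G_c}$ at $w$. The map $D\mapsto Dw$ identifies $\mathcal D$ with $\ker J$. Lemma \ref{ineq} gives $\dim\ker J\leq r-c$, so $J$ has rank $c$. The vectors $\partial_jw$ are killed by $J$, and $(A\,\partial_jw)_i=\delta_{ij}$ for $i,j\leq m$. Therefore the rows of $J$ and the first $m$ rows of $A$ are linearly independent, and we can choose $\tilde w$ so that $F_\Delta(w)\neq0$. Now $w$ satisfies (\ref{valid}) for $\nu$ large.
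\end{proof}

By the two claims, the following procedure always stops with the right answer.
\begin{algo}
Given a name of $f$. At step $k$, compute $f\bmod t^k$; if it is not zero, return false. Otherwise test the first $k$ certificates; if one of them is valid, return true. Otherwise go to the next step.
\end{algo}
\end{proof}

\section{Extension theorem}\label{extension}

No conjecture is used in this section.

\begin{definition}
A \emph{$W$-algebra} is a set $R$ with a map $f:R^m\to R$ for each $f\in W_m$, such that the variables act as the projections and that composition of series acts as composition of maps. In particular $R$ is a commutative ring. A \emph{$W$-field} is a valued field $K$ whose valuation ring, denoted by $V_K$, is a $W$-algebra with the same ring structure, such that $t\neq0$ and that each element of the maximal ideal has a power in $tV_K$.
\end{definition}

For a subalgebra $S\subseteq R$ and a family $b$ in $R$, we write $S\gen b$ for the $W$-subalgebra generated by $S$ and $b$. Its elements are the $f(c,b')$ with $f\in W$, $c$ a tuple in $S$ and $b'$ a tuple from $b$. The elements of $1+tS$ are units of $S$. By (W3), each element of $S\gen b$ is congruent modulo $t^kS\gen b$ to an element of $S[b]$.

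Suppose that $b_1,\dots,b_n$ are roots of monic polynomials over $S$, and let $c$ be the tuple of the coefficients of these polynomials. Dividing $f$ by generic monic polynomials, we get a finite sum
\begin{equation}\label{monic}
f(b)=\sum_\mu r_\mu(c)\,b^\mu,
\end{equation}
where the $r_\mu\in W$ depend only on $f$ and on the degrees. In particular, $S\gen b=S[b]$.

In a $W$-field $K$, the element $t$ is not a unit of $V_K$, and $W_0$ embeds in $V_K$. So $K$ has characteristic $0$, and each positive integer divides a power of $t$ in $V_K$. All subfields $F$ that we consider contain $t$, and we put $V_F=V_K\cap F$. We call $F$ a \emph{$W$-subfield} if $V_F$ is a subalgebra. A \emph{$W$-embedding} is an embedding of valued fields which commutes with the action of $W$.

\begin{lemma}\label{prep}
Let $S\subseteq R$ be $W$-algebras. Let $V\subseteq S$ be a subring containing $t$, which is a valuation ring with maximal ideal $\mathfrak m$, and in which each element of $\mathfrak m$ has a power in $tV$. Let $H\in V[Y_1,\dots,Y_n]$ be such that $H\bmod\mathfrak m$ is a nonzero constant times a polynomial monic in $Y_n$. Let $b\in R^n$ and $h\in H(b)+tS\gen b$. Then $h=uP(b_n)$, where $u$ is a unit of $S\gen b$ and $P$ is a monic polynomial over $S\gen{b_1,\dots,b_{n-1}}$.
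\end{lemma}
\begin{proof}
We may assume that $H\equiv H_1\bmod\varepsilon$, with $H_1$ monic in $Y_n$ and $\varepsilon\in\mathfrak m$. We construct $U_i\in1+\varepsilon V[Y]$ and $H_i$ monic in $Y_n$ with $U_iH\equiv H_i\bmod\varepsilon^i$, starting from $U_1=1$. If $U_iH=H_i+\varepsilon^iD$, write $D=D_1H_i+D_2$ by Euclidean division, and put $U_{i+1}=(1-\varepsilon^iD_1)U_i$ and $H_{i+1}=H_i+\varepsilon^iD_2$.

Fix $i$ with $\varepsilon^i\in tV$. The element $U_i(b)$ is a unit of $S\gen b$, because it divides an element of $1+tS\gen b$. We have $U_i(b)h=H_i(b)+tg(c,b)$ with $g\in W$ and $c$ in $S$. Treat the non-leading coefficients of $H_i$ as further parameters. Then the right-hand side is $G(c',b)$, with $c'$ in $S$ and $G\in W$ regular in $Y_n$. Now apply Weierstrass preparation to $G$.
\end{proof}

\begin{lemma}\label{curve}
Let $F$ be a $W$-field and let $R$ be a $W$-algebra containing $V_F$ as a subalgebra.
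\begin{enumerate}[(a)]
\item Let $y\in R$. Each element of $V_F\gen y$ is of the form $P(y)u$, with $P\in V_F[Y]$ and $u$ a unit of $V_F\gen y$.
\item Let $L$ be a valued extension of $F$ of transcendence degree at most $1$, whose valuation ring $V_L\supseteq V_F$ is a subring of $R$. For each $b\in V_L^n$ there is $y\in V_L$ such that the $b_i$ are algebraic over $F(y)$ and $V_F\gen b\subseteq V_F\gen y[b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider $f(c,y)$ with $c$ in $V_F$, and write $f$ as in lemma \ref{noeth}. Let $\gamma$ be an element of least valuation among $a_0(c),\dots,a_{d-1}(c)$. If $\gamma=0$, then $f(c,y)=0$. Otherwise $f(c,y)=\gamma h$, where $h\in H(y)+tV_F\gen y$ and $H\in V_F[Y]$ is primitive. Lemma \ref{prep} applies.

(b) We construct $y_i\in V_L$ such that $b_1,\dots,b_i$ are algebraic over $F(y_i)$ and integral over $V_F\gen{y_i}$. The result then follows from (\ref{monic}). Take $y_1=b_1$. Given $y_{i-1}$, choose a primitive $G\in V_F[Y_1,Y_2]$ with $G(y_{i-1},b_i)=0$, and an integer $e>\deg G$. Put $y_i=y_{i-1}-b_i^e$ and $H=G(Y_1+Y_2^e,Y_2)$. The reduction of $H$ is a nonzero constant times a polynomial monic in $Y_2$, and $H(y_i,b_i)=0$. So $b_i$ and $y_{i-1}$ are algebraic over $F(y_i)$. By lemma \ref{prep} with $h=0$, the element $b_i$ is integral over $V_F\gen{y_i}$. Hence $V_F\gen{y_{i-1}}\subseteq V_F\gen{y_i}[b_i]$ by (\ref{monic}), and $b_1,\dots,b_{i-1}$ are integral over $V_F\gen{y_i}$ as well.
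\end{proof}

Let $L\subseteq M$ be subfields of a henselian $W$-field $K$. We say that $M$ is \emph{tight} over $L$ if for all $z\in M$ and $k\geq1$ there is $\ell\in L$ with $z\in\ell(1+t^kV_K)$. This relation is transitive. We write $L^h$ for the henselization of $L$ inside $K$.

\begin{lemma}\label{tight}
\begin{enumerate}[(a)]
\item $L^h$ is tight over $L$.
\item If $M$ is tight over $L$ and $L$ is henselian, then $L$ is algebraically closed in $M$.
\item If $M$ is tight over $L$, then $M^{alg}\cap K$ is tight over $L^{alg}\cap K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The maximal ideal of $V_L/(t^k)$ consists of nilpotent elements, so this local ring is henselian. Henselization commutes with quotients, so $V_{L^h}/(t^k)=V_L/(t^k)$. Moreover $L$ and $L^h$ have the same value group.

For the other two parts, let $\bar V$ be the valuation ring of $K^{alg}$.

(b) Let $z\in M$ be algebraic of degree $d$ over $L$. After subtracting an element of $L$, we may assume that $z$ has trace $0$. Choose $k$ with $t^{k-1}\in dV_K$, and $\ell\in L$ with $z\in\ell(1+t^kV_K)$. As $L$ is henselian, all conjugates of $z$ are in $\ell(1+t^k\bar V)$. So $0\in\ell(d+t^k\bar V)$, which forces $\ell=0$ and $z=0$.

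(c) Let $z\in K^\times$ satisfy a nontrivial relation $\sum_{i\leq d}m_iz^i=0$ over $M$, and let $k\geq1$. Choose $\ell_i\in L$ with $\ell_i\in m_i(1+t^{kd}V_K)$. Let $\gamma$ be a term of least valuation among the $m_iz^i$. The polynomial $G(Y)=\gamma^{-1}\sum\ell_iz^iY^i$ is primitive and $G(1)\in t^{kd}V_K$. Over $\bar V$, it is a product of at most $d$ primitive linear factors, and one of these takes a value in $t^k\bar V$ at $1$. Hence $\sum\ell_iY^i$ has a root in $z(1+t^k\bar V)$. As $K$ is henselian, the conjugates of this root over $K$ are also in $z(1+t^k\bar V)$, and there are at most $d$ of them. Their mean lies in $L^{alg}\cap K$ and in $z(1+(t^k/d!)V_K)$. Since $d$ does not depend on $k$, we are done.
\end{proof}

\begin{theorem}\label{ext}
Let $K,K'$ be henselian $W$-fields, $F$ a $W$-subfield of $K$ and $a\in K$. Let $L=F(a)^{alg}\cap K$, and let $\Omega$ be the relative algebraic closure in $K$ of the fraction field of $V_F\gen{V_L}$. Then:
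\begin{enumerate}[(a)]
\item $\Omega$ is a $W$-subfield of $K$, and it is tight over $L$;
\item each embedding of valued fields $\sigma:L\to K'$ whose restriction to $F$ is a $W$-embedding extends to a $W$-embedding $\Omega\to K'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma$ be as in (b); for (a) alone, take $K'=K$ and the inclusion. Identify $V_L$ with the graph of $\sigma$ in the $W$-algebra $V_K\times V_{K'}$. Then $V_F$ is a subalgebra. Let $R=V_F\gen{V_L}$, computed in this product, and let $\pi,\pi'$ be the two projections.

Fix $y\in V_L$ and put $R_y=V_F\gen y$. By lemma \ref{curve}(a), $\pi$ and $\pi'$ are injective on $R_y$. Each element of $M_y:=\Frac\pi(R_y)$ is of the form $\ell\,\pi(u)$, with $\ell\in F(y)$ and $u$ a unit of $R_y$. This has three consequences.
\begin{enumerate}[(i)]
\item $\pi'\pi^{-1}$ induces an embedding of valued fields $\sigma_y:M_y\to K'$, equal to $\sigma$ on $F(y)$.
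\item $V_{M_y}\subseteq\pi(R)$.
\item $M_y$ is tight over $F(y)$, because $u$ is congruent modulo $t^k$ to an element of $V_F[y]$.
\end{enumerate}

\begin{claim}
$\pi$ is injective on $R$, and $\pi'\pi^{-1}$ induces an embedding of valued fields $\Frac\pi(R)\to K'$.
\end{claim}
\begin{proof}
Any finite subset of $R$ lies in some $V_F\gen b$ with $b\in V_L^n$. Let $y$ be given by lemma \ref{curve}(b), and let $L_1=F(y,b)$. The embeddings $\sigma_y$ and $\sigma|_{L_1}$ extend uniquely to $M_y^h$ and $L_1^h$, and the extensions agree on $F(y)^h$. By (iii) and lemma \ref{tight}(a), $M_y^h$ is tight over $F(y)^h$. So $F(y)^h$ is algebraically closed in $M_y^h$ by lemma \ref{tight}(b). We are in characteristic $0$ and $L_1^h$ is algebraic over $F(y)^h$. Therefore $M_y^h$ and $L_1^h$ are linearly disjoint over $F(y)^h$, and the two embeddings glue to a field embedding $\tau$ of the compositum. It respects the valuations, because the compositum is algebraic over the henselian field $M_y^h$. We have $\tau\pi=\pi'$ on $R_y$ and on $b$, hence on $V_F\gen b\subseteq R_y[b]$. The claim follows.
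\end{proof}

From now on we identify $R$ with $\pi(R)$. Let $z\in V_\Omega$. By lemma \ref{curve}(b), $z$ is algebraic over some $M_y$. By (iii) and lemma \ref{tight}(c), $M_y^{alg}\cap K$ is tight over $F(y)^{alg}\cap K\subseteq L$. Thus $\Omega$ is tight over $L$. Also, $z$ is a root of a primitive polynomial over $V_{M_y}$, and $V_{M_y}\subseteq R$ by (ii). Lemma \ref{prep} with $h=0$ shows that $z$ is integral over $R$. So $V_\Omega$ is a $W$-subalgebra by (\ref{monic}). This proves (a).

The field $\Omega$ is algebraic and tight over $(\Frac R)^h$, so the two fields are equal by lemma \ref{tight}(b). Hence the embedding of the claim extends to an embedding of valued fields $\Omega\to K'$. It commutes with $W$ on $R$ by construction, and therefore on $V_\Omega$ by (\ref{monic}).
\end{proof}

\section{Elimination of the exponential}\label{elimination}

We expand $\Lexp$ by a function symbol for each name. Let $B_n$ be the ball $\{x: tx^n\in\cO\}$, which is slightly larger than $\cO$. The theory $T_\Lambda$ has the following axioms.
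\begin{enumerate}[(T1)]
\item The structure is a henselian valued field of characteristic $0$, and $t$ is a nonzero element of the maximal ideal. If $\Lambda=\Zp$, then $t=p$. If $\Lambda=\Q[[t]]$, then the residue characteristic is $0$.
\item The name (W1) of a polynomial denotes this polynomial. The symbol $E$ agrees on $\cO$ with the name (W1) of the series $E$, and it is $0$ outside $\cO$.
\item A name $f$ with bound $N$ maps $B_{2nN}^m$ into $B_n$, for all $n\geq2$.
\item If $f,g_1,\dots,g_n,h$ are names with greatest bound $N$, and $h=f(g_1,\dots,g_n)$ as series, then $h(x)=f(g_1(x),\dots,g_n(x))$ for all $x\in B_{8N^2}^m$.
\end{enumerate}
By proposition \ref{zero}, $T_{\Q[[t]]}$ is recursive, and so is $T_{\Zp}$ under $(\mathrm{SC}_p)$.

\begin{lemma}\label{true}
Each $K\in\Kp$ expands to a model of $T_{\Zp}$. Given a finite subset $\Sigma$ of $T_{\Q[[t]]}$, one can compute $N_\Sigma$ such that each $K\in\Kp$ with $p>N_\Sigma$ expands to a model of $\Sigma$.
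\end{lemma}
\begin{proof}
Let $f$ be a name with bound $N$. If $\Lambda=\Zp$, put $f^{(p)}=f$. If $\Lambda=\Q[[t]]$ and $p>2N$, put $f^{(p)}=\sum_jp^jf_j$. In the second case $v_p(p^jf_j)\geq j/2$ by lemma \ref{bound}. So $f^{(p)}\in\Zp\{X\}$, and sums may be rearranged: $h=f(g)$ implies $h^{(p)}=f^{(p)}(g^{(p)})$ as soon as $p$ exceeds twice the bounds of these names. Also $E^{(p)}=E_p$.

In both cases $\deg(f^{(p)}\bmod p^k)\leq2Nk$. Writing $f^{(p)}=\sum a_\mu X^\mu$, we get $|\mu|\leq2N(v(a_\mu)+1)$. For $n\geq2$ and $x\in B_{2nN}^m$, it follows that
$$v(a_\mu x^\mu)\geq v(a_\mu)-\frac{v(a_\mu)+1}{n}\geq-\frac1n,$$
and that these valuations tend to infinity. Interpret the names (W1) of polynomials as required by (T2). Interpret any other name by the sum of $f^{(p)}$ on $B_{4N}^m$ and by $0$ elsewhere. Then (T3) holds. For $x\in B_{8N^2}^m$, all terms of the series $g_i^{(p)}(x)$ lie in $B_{4N}$, so they can be substituted in $f^{(p)}$; this gives (T4). For the second assertion, take $N_\Sigma$ greater than twice the bounds of the names in $\Sigma$, and greater than the primes that $\Sigma$ declares to be units.
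\end{proof}

Let $K\vDash T_\Lambda$, and put $V_K=\bigcap_nB_n$. This is a valuation ring containing $\cO_K$, so it is henselian. Its maximal ideal is the set of elements with a power in $t\cO_K$, and $tV_K\subseteq\cO_K$. By (T2)--(T4), the names act on $V_K$, the action depends only on the series denoted, and $V_K$ is a $W$-algebra. So $(K,V_K)$ is a henselian $W$-field. This is where overconvergence is needed: in general $\cO_K$ itself has non-units with no power in $t\cO_K$. The notions of section \ref{extension} always refer to $V_K$, while $\Lval$-formulas refer to $\cO_K$.

For $n\geq1$, let $\rv_n$ be the natural map from $K$ to $K^\times/(1+n\fM_K)\cup\{0\}$. Henselian valued fields of characteristic $0$ eliminate field quantifiers relative to these quotients (\cite{Ba}, \cite{Ku}, \cite[section 4]{Fl}). We use only the following consequence.

\begin{theorem}[Basarab, Kuhlmann]\label{rv}
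Let $z,z'$ be tuples in a henselian valued field of characteristic $0$. If $\rv_n(P(z))=\rv_n(P(z'))$ for all $n\geq1$ and all polynomials $P$ over $\Z$, then $z$ and $z'$ have the same type in the language of valued fields.
\end{theorem}

\begin{lemma}\label{type}
Let $K,K'\vDash T_\Lambda$, and let $L\subseteq M\subseteq K$ with $M$ tight over $L$. Let $\sigma,j:M\to K'$ be field embeddings which fix $t$, agree on $L$ and map $V_M$ into $V_{K'}$. Then for each tuple $z$ in $M$, the tuples $\sigma(z)$ and $j(z)$ have the same $\Lval$-type in $K'$.
\end{lemma}
\begin{proof}
Given $n$, choose $k$ with $t^kV_{K'}\subseteq n\fM_{K'}$. Each element of $M$ is of the form $\ell(1+t^ku)$ with $\ell\in L$ and $u\in V_M$. Its images under $\sigma$ and $j$ both have class $\rv_n(\sigma(\ell))$. Apply theorem \ref{rv} to $(t,\sigma(z))$ and $(t,j(z))$.
\end{proof}

\begin{prop}\label{transfer}
Let $K,K'\vDash T_\Lambda$ and $n\geq1$. If every $\exists_n$-sentence of $\Lval$ true in $K$ is true in $K'$, then the same holds for the $\exists_n$-sentences of $\Lexp$.
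\end{prop}
\begin{proof}
We may assume that $K$ and $K'$ are $\aleph_1$-saturated. For $i\geq0$, call \emph{$i$-map} a $W$-embedding of a countable $W$-subfield of $K$ into $K'$ which preserves the $\exists_i$-formulas of $\Lval$, from $K$ to $K'$. By saturation, for $i\geq1$, a map with countable domain which preserves these formulas extends to any larger countable subset of $K$ with the same property. Note also that a field embedding which preserves quantifier-free $\Lval$-formulas preserves each $B_k$, and hence is an embedding for the valuation rings $V$.

First, an $n$-map exists. Let $F_0=\Frac W_0\subseteq K$. As $W_0$ is a discrete valuation ring, $V_{F_0}=W_0$. So $F_0$ is a $W$-subfield, tight over $\kk$, with a natural $W$-embedding $\sigma_0$ into $K'$. By hypothesis, the identity of $\kk$ preserves $\exists_n$-formulas. Extend it to a map $j:F_0\to K'$ which preserves them. Lemma \ref{type}, applied to $\sigma_0$ and $j$, shows that $\sigma_0$ is an $n$-map.

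Next, for $i\geq1$, an $i$-map $\sigma:F\to K'$ extends to an $i$-map whose domain contains any given $a\in K$. Let $L$ and $\Omega$ be as in theorem \ref{ext}; they are countable. Extend $\sigma$ to a map $j:\Omega\to K'$ which preserves $\exists_i$-formulas. By theorem \ref{ext}, $j|_L$ extends to a $W$-embedding $\tilde\sigma:\Omega\to K'$, and $\Omega$ is tight over $L$. By lemma \ref{type}, $\tilde\sigma$ is an $i$-map.

Finally, we show by induction on $i$, for all pairs $K,K'$ at once, that $i$-maps preserve the $\exists_i$-formulas of $\Lexp$. A $0$-map is an embedding of $\Lexp$-substructures. Let $\sigma$ be an $(i+1)$-map, and suppose that $K\vDash\psi(a,c)$, where $\psi$ is $\forall_i$ and $c$ is in the domain of $\sigma$. We may extend $\sigma$ so that its domain contains the tuple $a$. As $\sigma$ preserves the $\forall_i$-formulas of $\Lval$, its inverse is an $i$-map. By induction, $K'\vDash\neg\psi(\sigma a,\sigma c)$ would imply $K\vDash\neg\psi(a,c)$. So $K'\vDash\exists x\,\psi(x,\sigma c)$.
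\end{proof}

We can now prove the main theorem, in a more precise form.

\begin{theorem}\label{main}
Let $\varphi$ be an $\exists_n$-sentence of $\Lexp$, with $n\geq1$.
\begin{enumerate}[(a)]
\item Unconditionally, one can compute an integer $N_\varphi$ and an $\exists_n$-sentence $\varphi_0$ of $\Lval$ which is equivalent to $\varphi$ in all $K\in\Kp$ with $p>N_\varphi$.
\item If $(\mathrm{SC}_p)$ holds, one can compute from $\varphi$ and $p$ an $\exists_n$-sentence $\varphi_p$ of $\Lval$ which is equivalent to $\varphi$ in all $K\in\Kp$.
\item If $(\mathrm{SC}_p)$ holds for all $p$, one can compute an $\exists_n$-sentence $\varphi^*$ of $\Lval$ which is equivalent to $\varphi$ in all $K\in\bigcup_p\Kp$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K\vDash T_\Lambda\cup\{\varphi\}$. By proposition \ref{transfer} and compactness, some $\exists_n$-sentence $\psi_K$ of $\Lval$ holds in $K$ and implies $\varphi$ modulo $T_\Lambda$. By compactness again, $\varphi$ is equivalent modulo $T_\Lambda$ to a finite disjunction of the $\psi_K$. So the following search stops whenever $T_\Lambda$ is recursive.

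\begin{algo}\label{search}
Given $\Lambda$ and $\varphi$. Enumerate the formal proofs from $T_\Lambda$, until one is found whose conclusion is $\varphi\leftrightarrow\psi$ for an $\exists_n$-sentence $\psi$ of $\Lval$. Return $\psi$ and the set $\Sigma$ of axioms used.
\end{algo}

For $\Lambda=\Q[[t]]$, put $\varphi_0=\psi$ and $N_\varphi=N_\Sigma$. For $\Lambda=\Zp$, put $\varphi_p=\psi$. Then (a) and (b) follow from lemma \ref{true}. For (c), take for $\varphi^*$ a prenex form of
$$\big(N_\varphi!\in\cO^\times\wedge\varphi_0\big)\ \vee\bigvee_{p\leq N_\varphi}\big(p\in\fM\wedge\varphi_p\big).$$
The two conditions on the residue characteristic are existential, so $\varphi^*$ is $\exists_n$.
\end{proof}

\begin{cor}\label{classes}
Let $\mathcal C\subseteq\bigcup_p\Kp$, and assume $(\mathrm{SC}_p)$ for all $p$ (or for one $p$, if $\mathcal C\subseteq\Kp$). The set of $\Lexp$-sentences true throughout $\mathcal C$ is many-one equivalent to the set of $\Lval$-sentences true throughout $\mathcal C$. The same holds for $\exists_n$-sentences, for each $n\geq1$.\qed
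\end{cor}

So every decidability result for valued fields in $\Kp$ carries over to the exponential. By the Ax--Kochen--Ershov theorems (see \cite{vdD3}), this applies to the maximal unramified extension of $\Qp$, and to the fraction field of the Witt vectors over any perfect field of characteristic $p$ with decidable theory. Together with \cite{Ax1}, it applies to the class of all finite unramified extensions of all the $\Qp$. By \cite{Ro}, it applies to the class of all the $\Cp$. For $\Qp(p^{1/p^\infty})$, $\Qp(\mu_{p^\infty})$ and $\Qp^{ab}$, the full and the existential decision problems with the exponential reduce to those without it, which K.~Kartas \cite{Ka} has reduced to characteristic $p$.

\begin{Remark}
\begin{itemize}
\item We do not remove the transcendence hypothesis, but we can say exactly what is needed. With no conjecture, \emph{an algorithm as in theorem \ref{main}(b) exists for the prime $p$ if and only if the $\Lexp$-theory of $\Cp$ is decidable.} The condition is necessary because the $\Lval$-theory of $\Cp$ is decidable. It is sufficient because, by lemma \ref{exdef}, a decision procedure for $\Cp$ decides whether a name denotes $0$, so that $T_{\Zp}$ is recursive.
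\item The maps in proposition \ref{transfer} commute with all of $W$. So theorem \ref{main}(b) remains true if $\Lexp$ is expanded by all the names, restricted to $\cO$. This includes the trigonometric functions of \cite{M1}, which are coefficients of the remainder of $E(XY^i)$ modulo a monic polynomial in $Y$.
\end{itemize}
\end{Remark}

\section{Undecidability of the logarithm}\label{logarithm}

Let $K\in\Kp$. The series $\log(1+x)$ converges on all of $\fM_K$. For a rational $r>0$, its restriction to $v(x)\geq r$ is $\Lexp$-definable. Indeed, for a suitable $k$ we have $(1+x)^{p^k}\in1+q\cO_K=E_p(\cO_K)$ on this disc, and then $\log(1+x)=qp^{-k}E_p^{-1}((1+x)^{p^k})$. So the main theorem covers each of these restrictions. It does not extend to their union.

\begin{theorem}
Let $K\in\Kp$ have a residue field $\kappa$ containing $\mathbb F_p^{alg}$. Let $K_{\log}$ be the valued field $K$ expanded by $\log:1+\fM_K\to K$.
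\begin{enumerate}[(a)]
\item If the valuation is not discrete, then the theory of $K_{\log}$ is undecidable. In particular this holds for $K=\Cp$.
\item If the valuation is discrete and $(\mathrm{SC}_p)$ holds, then the theory of $K_{\log}$ is decidable if and only if the $\Lval$-theory of $K$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
If the valuation is discrete, $\fM_K$ is one of the discs above, and (b) follows from corollary \ref{classes}.

For (a), we define the powers of Frobenius on $\kappa$ uniformly; the use of these powers to code divisibility is in the spirit of \cite{Ph}. Let $0\neq x\in\fM_K$ and $\gamma=v(x)$. The terms of least valuation in $\sum_j(-1)^{j-1}x^j/j$ have an index $j=p^n$, and such a term has valuation $\delta_n=p^n\gamma-n$. The differences $\delta_{n+1}-\delta_n=p^n(p-1)\gamma-1$ are strictly increasing. So the minimum is attained either at a single $n$, or at two consecutive integers $n$ and $n+1$. Hence there is $c\in K^\times$ such that, for all $u\in\cO_K^\times$, the element $\log(1+xu)/c$ is integral with residue $h_x(\bar u)$, where
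$$h_x(U)=U^{p^n}\qquad\text{or}\qquad h_x(U)=U^{p^n}+\beta U^{p^{n+1}}\quad(\beta\neq0),$$
respectively. The first case occurs with $n=0$ when $\gamma>1/(p-1)$, and with a given $n\geq1$ when $p^{-n}<(p-1)\gamma<p^{1-n}$. As the value group is dense, it occurs for every $n$.

Let $S$ be the set of $x\in\fM_K$ such that $\log(1+x)\neq0$, that $\log(1+xu)/\log(1+x)$ is a unit for every unit $u$, and that its residue $\rho_x(u)$ is a multiplicative function of $u$. This set is definable. In the first case, $x\in S$ and $\rho_x(u)=\bar u^{p^n}$. In the second case, $x\notin S$. Otherwise we would have $h_x(1)\neq0$ and $h_x(1)h_x(UU')=h_x(U)h_x(U')$ on the infinite set $\kappa^\times\times\kappa^\times$, hence identically. This is false, as only the right-hand side contains $U^{p^n}U'^{p^{n+1}}$.

So $(\rho_x)_{x\in S}$ is a definable family, which consists exactly of the maps $\bar u\mapsto\bar u^{p^n}$ on $\kappa^\times$ for $n\in\N$. These maps are distinct, and their composition corresponds to the addition of the exponents $n$. Since $\kappa\supseteq\mathbb F_p^{alg}$, the fixed points of the $n$th map are among those of the $m$th map if and only if $n$ divides $m$. Therefore $K_{\log}$ interprets $(\N,+,\mid\,)$. By a theorem of J.~Robinson \cite{JR}, multiplication is definable in this structure, so the theory of $K_{\log}$ is undecidable.
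\end{proof}

\begin{Remark}
We do not know whether (a) holds for every residue field.
\end{Remark}

\end{document}
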